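# A short proof of Neaime's theorem on interval Garside structures for $B(e,e,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neaime showed that the balanced elements of maximal length of $G(e,e,n)$ are the powers $\lambda,\dots,\lambda^{e-1}$ of one diagonal matrix, that each $\lambda^k$ defines an interval Garside group, and that this group is the complex braid group $B(e,e,n)$ exactly when $k$ is prime to $e$. We give a short proof of the whole statement. The Garside structures come from a formula that expresses the length of a matrix as a sum over pairs of its entries. The groups are distinguished by lifting their presentations through central extensions, so that no homology group has to be computed. The same method shows that any choice of reduced words gives a basis of the Hecke algebra of $G(e,e,n)$.

## 1. Introduction

This section fixes the notation, recalls the two results on which we rely, and states the theorem.

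### 1.1. Complex reflection groups and complex braid groups

Fix $e\ge2$ and $n\ge2$, and put $\zeta=\exp(2\pi i/e)$. The group $W=G(e,e,n)$ consists of the monomial $n\times n$ matrices whose nonzero entries are powers of $\zeta$ with product $1$. For $p\in\mathbb Z/e\mathbb Z$, set
$$t_p=\begin{pmatrix}0&\zeta^{-p}&0\\ \zeta^{p}&0&0\\0&0&I_{n-2}\end{pmatrix}.$$
For $2\le j\le n$, let $s_j$ be the matrix of the transposition $(j-1,j)$, so that $s_2=t_0$. The *Corran–Picantin generators* of $W$ are the involutions in
$$X=\{t_0,\dots,t_{e-1},s_3,\dots,s_n\}.$$
We call the pairs $\{t_p,s_3\}$ and $\{s_j,s_{j+1}\}$ *adjacent*. For $n\ge3$, they are the edges of a tree with vertex set $X$.

**Definition 1.1.** Let $1\le k\le e-1$. For distinct $x,y\in X$, define the word
$$m_k(x,y)=\begin{cases}t_p\,t_{p-k}&\text{if }x=t_p\text{ and }y=t_q,\\ xyx&\text{if }x,y\text{ are adjacent},\\ xy&\text{otherwise.}\end{cases}$$
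We write $B^{\oplus k}(e,e,n)$ for the monoid, and $B^{(k)}(e,e,n)$ for the group, presented by the alphabet $X$ and the relations
$$m_k(x,y)=m_k(y,x)\qquad(x\ne y).\tag{$R_k$}$$

These relations hold in $W$, where
$$t_p\,t_{p-k}=\operatorname{diag}(\zeta^{-k},\zeta^{k},1,\dots,1).\tag{1}$$

The complex braid group $B(e,e,n)$ is the fundamental group of the space of regular orbits of $W$ [5]. All we need about it is the following presentation, which Corran and Picantin derived from that of Broué, Malle and Rouquier.

**Theorem 1.2** ([7, Theorem 2.1]). *The group $B(e,e,n)$ is isomorphic to $B^{(1)}(e,e,n)$.*

### 1.2. Interval Garside structures

Let $\ell$ be the length function of $W$ over $X$. Since $X$ consists of involutions, $\ell(w^{-1})=\ell(w)$. Define two partial orders by
$$g\preceq w\iff \ell(g)+\ell(g^{-1}w)=\ell(w),\qquad g\preceq_r w\iff \ell(wg^{-1})+\ell(g)=\ell(w).$$
In the first case we say that $g$ *divides* $w$. The triangle inequality gives two facts.

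- **(F1)** If $\ell(x_m\cdots x_1w)=\ell(w)-m$ with all $x_i\in X$, then $x_1\cdots x_m$ is a reduced word for a divisor of $w$.
- **(F2)** If $g\preceq w$, then $g\preceq gh\preceq w$ is equivalent to $h\preceq g^{-1}w$. Indeed, both say that $\ell(g)+\ell(h)+\ell(h^{-1}g^{-1}w)=\ell(w)$.

For $\delta\in W$, put $[1,\delta]=\{g: g\preceq\delta\}$ and $[1,\delta]_r=\{g:g\preceq_r\delta\}$. The element $\delta$ is *balanced* if these sets are equal. The *interval monoid* $M([1,\delta])$ has a generator $\underline g$ for each $g\in[1,\delta]$, with $\underline 1$ the identity. It has a relation $\underline g\,\underline h=\underline{gh}$ whenever $g,h,gh\in[1,\delta]$ and $\ell(gh)=\ell(g)+\ell(h)$.

We refer to [8] for Garside monoids. They enter only through the following general criterion, due to Michel.

**Theorem 1.3** (see [9, Théorème 5.4]). *If $\delta$ is balanced and $[1,\delta]$ is a lattice for both $\preceq$ and $\preceq_r$, then $M([1,\delta])$ is a Garside monoid with Garside element $\underline\delta$, and its simples are the $\underline g$ with $g\in[1,\delta]$.*

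### 1.3. Motivations and main result

Put $\lambda=\operatorname{diag}(\zeta^{1-n},\zeta,\dots,\zeta)$. We prove the following theorem from Chapter 3 of Neaime's thesis [14], also published in [15].

**Main Theorem** (Neaime). *The balanced elements of maximal length of $G(e,e,n)$ are the $\lambda^k$ with $1\le k\le e-1$. For each such $k$:*

1. *The interval $[1,\lambda^k]$ is a lattice for $\preceq$ and for $\preceq_r$, so $M([1,\lambda^k])$ is a Garside monoid.*
2. *The monoid $M([1,\lambda^k])$ is isomorphic to $B^{\oplus k}(e,e,n)$, so its group of fractions is $B^{(k)}(e,e,n)$.*
3. *We have $B^{(k)}(e,e,n)\cong B(e,e,n)$ if and only if $\gcd(k,e)=1$.*

Corran and Picantin [7] had shown that $B^{\oplus1}(e,e,n)$ is a Garside monoid by checking cube conditions for word reversing. We do not use that result.

Neaime's proof starts with an algorithm that writes each matrix as a word, and with a case analysis showing that this word is reduced. He finds the divisors of $\lambda^k$ by tracking these words, and the least common multiples of generators by a second case analysis. For (3), he computes $H_2(B^{(k)}(e,e,n),\mathbb Z)$ for $n\ge3$ from the Dehornoy–Lafont complex, and compares it with the computation of Callegaro and Marin [6]. His subsequent articles [16, 17] adapt the same algorithmic method.

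The proof below is shorter for three reasons.

- **A closed formula replaces the algorithm.** Each pair of nonzero entries of a matrix contributes $0$, $1$ or $2$ to its length, and a generator changes only one contribution. Divisors and balanced elements can then be read off pair by pair.
- **Least common multiples reduce to sorting.** Except for the pairs $\{t_p,t_q\}$, they are found by sorting a sequence of integers.
- **A lifting property replaces the homology computation.** For $n\ge3$, homomorphisms from $B(e,e,n)$ lift through central extensions by $\mathbb Z$. When $\gcd(k,e)>1$, a few affine maps of $\mathbb Z^{n+1}$ show that this fails for $B^{(k)}(e,e,n)$.

We keep Neaime's overall plan, and several intermediate statements are his: the descent rule, the normal forms, the description of the divisors, and the least common multiples. All of them are proved here. The length formula is modelled on the inversion formulas for Coxeter groups of type $D$ [2, §8.2] and for coloured permutations [1]. The step from pairs of generators to the lattice property is Newman's diamond argument [18]; related criteria appear in [3, Lemma 2.1] and [10]. The presentation is obtained, as in [14], by Matsumoto's induction [13].

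Sections 2 to 5 prove the Main Theorem. Section 6 is a by-product on the Hecke algebra of $G(e,e,n)$. We do not recover the full computation of $H_2$, nor do we treat the other reflection groups and the BMW algebras studied in [14].

## 2. The length function of $G(e,e,n)$

In this section we compute $\ell(w)$ directly from the matrix $w$. Throughout, $a_i$ denotes the nonzero entry in row $i$ of $w$, and $c_i$ denotes its column.

### 2.1. A formula for the length

**Definition 2.1.** For $i<j$, the pair of nonzero entries in rows $i$ and $j$ has *weight*
$$\begin{cases}0&\text{if }c_i<c_j\text{ and }a_j=1,\\ 1&\text{if }c_i>c_j,\\ 2&\text{if }c_i<c_j\text{ and }a_j\ne1.\end{cases}$$
Let $L(w)$ be the sum of the weights of all pairs. The *signed sequence* $(\kappa_1,\dots,\kappa_n)$ of $w$ is given by $\kappa_i=c_i$ if $a_i=1$, and $\kappa_i=-c_i$ otherwise.

A weight depends only on the relative position of the two entries and on the value of the lower one.

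**Lemma 2.2.** *For $x\in X$ and $w\in W$, we have $L(xw)=L(w)\pm1$. Moreover:*

1. *For $2\le j\le n$, the generator $s_j$ lowers $L(w)$ if and only if $\kappa_{j-1}>\kappa_j$.*
2. *The generator $t_p$ lowers $L(w)$ if and only if either $c_1<c_2$ and $a_2\ne1$, or $c_1>c_2$ and $a_1=\zeta^{-p}$.*

*Proof.* Left multiplication by $x$ exchanges two consecutive rows $j-1$ and $j$. It rescales entries only if $j=2$, and then only in these two rows. So every pair of entries, other than the pair in rows $j-1$ and $j$, keeps its relative position and the value of its lower entry. Only the weight of that one pair can change.

If $c_{j-1}<c_j$, this weight passes from $0$ or $2$ to $1$, and it drops exactly when $a_j\ne1$. If $c_{j-1}>c_j$, it passes from $1$ to $0$ or $2$, and it drops exactly when the new lower entry is $1$. That entry is $a_{j-1}$ for $x=s_j$, and $\zeta^pa_1$ for $x=t_p$.

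This proves (2). It also proves (1), since the order of $\kappa_{j-1}$ and $\kappa_j$ is decided by the sign of the one with larger absolute value. ∎

**Proposition 2.3.** *For every $w\in W$, we have $\ell(w)=L(w)$.*

*Proof.* Since $L(1)=0$, Lemma 2.2 gives $L\le\ell$. The reverse inequality follows by induction on $L(w)$, once we know that some generator lowers $L(w)$ whenever $w\ne1$.

Suppose that no generator does. Lemma 2.2(2) forces $c_1<c_2$ and $a_2=1$. Lemma 2.2(1) then gives $0<\kappa_2<\dots<\kappa_n$. Thus $c_1<\dots<c_n$ and $a_2=\dots=a_n=1$. The product of the $a_i$ is $1$, so $w=1$. ∎

Lemma 2.2 therefore describes the generators that divide $w$.

### 2.2. Geodesic normal forms

The formula also yields the normal forms of [14, §2.1]. They are not needed for the Main Theorem. For $2\le i\le n$, let $\Lambda_i$ be the set of the $ie$ words
$$s_is_{i-1}\cdots s_{c+1}\quad(p=0),\qquad (s_i\cdots s_3)\,t_p\,(s_2s_3\cdots s_c)\quad(p\ne0),$$
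indexed by $1\le c\le i$ and $p\in\mathbb Z/e\mathbb Z$. A product over an empty range of indices is the empty word.

**Corollary 2.4.** *The words $u_2\cdots u_n$ with $u_i\in\Lambda_i$ are reduced, and they represent each element of $W$ exactly once.*

*Proof.* Let $v\in G(e,e,n-1)\subset W$, and let $u\in\Lambda_n$ have indices $(c,p)$. Right multiplication by $u$ moves the last column of $v$ to position $c$ and multiplies it by $\zeta^p$. The other columns stay in order, and only the first of them is rescaled. Hence the weights among the first $n-1$ rows do not change.

The pairs involving row $n$ contribute $n-c$ if $p=0$, and $n-c+2(c-1)$ otherwise. In both cases this is the number of letters of $u$. Moreover, the last row of $vu$ determines $u$. By induction on $n$, the words are reduced and represent distinct elements. There are $e^{n-1}n!=|W|$ of them. ∎

## 3. Balanced elements of maximal length

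We now find the divisors of each element of maximal length. By Proposition 2.3, the maximal length is $n(n-1)$, and it is attained when every pair has weight $2$. So the elements of maximal length are the matrices
$$\delta=\operatorname{diag}(\delta_1,\dots,\delta_n)\in W\quad\text{with }\delta_2,\dots,\delta_n\ne1.$$

**Definition 3.1.** Row $j$ of $w$ is *covered* if $c_i<c_j$ for some $i<j$.

If row $j$ is covered, then $j\ge2$ and $c_j\ge2$. The uncovered rows correspond to the "bullets" of [14].

**Proposition 3.2.** *Let $\delta$ have maximal length and let $w\in W$. Then:*

1. *$w\preceq\delta$ if and only if $a_j\in\{1,\delta_j\}$ for every covered row $j$.*
2. *$w\preceq_r\delta$ if and only if $a_j\in\{1,\delta_{c_j}\}$ for every covered row $j$.*

*Proof.* The relation $w\preceq\delta$ means that $L(w)+L(\delta^{-1}w)=2\binom n2$. The matrix $\delta^{-1}w$ is obtained from $w$ by replacing each $a_j$ with $a_j/\delta_j$.

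Add the weights of a pair $i<j$ in these two matrices. If $c_i>c_j$, the total is $2$. If $c_i<c_j$, the total is $2$ when $a_j\in\{1,\delta_j\}$ and $4$ otherwise, because $\delta_j\neq1$. This proves (1). For (2), use instead $w\delta^{-1}$, whose nonzero entries are the $a_j/\delta_{c_j}$. ∎

**Theorem 3.3.** *The balanced elements of maximal length are $\lambda,\lambda^2,\dots,\lambda^{e-1}$.*

*Proof.* These are the elements of maximal length with $\delta_2=\dots=\delta_n$. For them, the two conditions of Proposition 3.2 coincide.

Conversely, let $\delta$ be balanced of maximal length, and let $2\le i,j\le n$. Choose $w\in W$ with $c_1=1$, $c_j=i$, $a_1=\delta_j^{-1}$, $a_j=\delta_j$, and all other nonzero entries equal to $1$. Then $w\preceq\delta$, and so $w\preceq_r\delta$. Row $j$ is covered and $\delta_j\ne1$, hence $\delta_j=\delta_i$. ∎

From now on, fix $1\le k\le e-1$ and write $D_k=[1,\lambda^k]$. By Proposition 3.2, we have $X\subset D_k$. Since $\lambda^k$ is balanced,
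$$g\preceq w\in D_k\quad\Longrightarrow\quad g\in D_k\ \text{ and }\ g^{-1}w\in D_k.\tag{2}$$

## 4. Interval structures

This section proves part (1) of the Main Theorem. We first treat pairs of generators and then pass to arbitrary pairs.

### 4.1. Least common multiples

**Lemma 4.1.** *Let $x,y\in X$ be distinct divisors of $w\in W$. There is an $r$ with $1\le r\le e-1$ such that $m_r(x,y)$ and $m_r(y,x)$ are reduced words for a divisor of $w$. If $w\in D_k$, we may take $r=k$.*

*Proof.* The two words have the same number of letters and the same value in $W$, so it suffices to consider the first.

Suppose that $x=t_p$ and $y=t_q$. By Lemma 2.2(2), we have $c_1<c_2$ and $a_2=\zeta^r\ne1$. Row $2$ is covered, so $r=k$ if $w\in D_k$. By (1), left multiplication by $(t_pt_{p-r})^{-1}$ rescales $a_1$ and turns $a_2$ into $1$. It therefore lowers the length by $2$, and (F1) applies.

In the remaining cases, the word does not depend on $r$. Conjugation by $\operatorname{diag}(\zeta^p,1,\dots,1)$ is an automorphism of $W$ that fixes $s_3,\dots,s_n$ and sends each $t_q$ to $t_{q-p}$. It preserves $\ell$, so we may assume that $x,y\in\{s_2,\dots,s_n\}$.

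Left multiplication by $s_j$ exchanges $\kappa_{j-1}$ and $\kappa_j$, and it lowers the length exactly when these terms are in decreasing order. If $x$ and $y$ are not adjacent, they act on two disjoint decreasing pairs. If they are adjacent, they act on a decreasing triple, which the exchanges $x,y,x$ put in increasing order. In both cases each successive letter lowers the length, and (F1) applies. ∎

Taking $w=\lambda^k$, we see that the two sides of each relation $(R_k)$ are reduced words for an element of $D_k$. By the lemma, this element is the least common multiple of $x$ and $y$ in $D_k$.

### 4.2. The lattice property

**Theorem 4.2.** *The posets $(D_k,\preceq)$ and $(D_k,\preceq_r)$ are lattices. Hence $M(D_k)$ is a Garside monoid with Garside element $\underline{\lambda^k}$.*

*Proof.* Let $u,v\in D_k$, and let $I$ be the set of their common divisors. We claim that $I$ has only one maximal element.

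Suppose not. Choose $g\in I$, as long as possible, that divides two distinct maximal elements $f_1,f_2$ of $I$. Then $g\ne f_1,f_2$, so by (F2) there are $x_1,x_2\in X$ with $g\prec gx_i\preceq f_i$.

Let $m$ be the least common multiple of $x_1$ and $x_2$ in $D_k$, with $m=x_1$ if $x_1=x_2$. By (F2), both $x_i$ divide $g^{-1}u$ and $g^{-1}v$. These two elements lie in $D_k$ by (2), so $m$ divides them as well. By (F2) again, $gm$ belongs to $I$ and is a multiple of $gx_1$ and $gx_2$.

Take a maximal element $f$ of $I$ with $gm\preceq f$. Each $gx_i$ is longer than $g$ and divides both $f$ and $f_i$. The choice of $g$ gives $f_1=f=f_2$, a contradiction.

So the finite set $I$ has a greatest element, which is the meet of $u$ and $v$. A finite poset with meets and a greatest element is a lattice. Thus $(D_k,\preceq)$ is a lattice.

Finally, the map $w\mapsto w^{-1}\lambda^k$ is a bijection of $D_k$, and $\ell(w^{-1}\lambda^k)=\ell(\lambda^k)-\ell(w)$. It follows that $u\preceq v$ if and only if $v^{-1}\lambda^k\preceq_r u^{-1}\lambda^k$. Hence $(D_k,\preceq_r)$ is a lattice too, and Theorem 1.3 applies. ∎

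## 5. The interval monoids and their groups

We now prove parts (2) and (3) of the Main Theorem.

### 5.1. Presentations

**Proposition 5.1.** *Any two reduced words for $w\in W$ are connected by the relations $(R_1),\dots,(R_{e-1})$. If $w\in D_k$, the relations $(R_k)$ suffice.*

*Proof.* We use induction on $\ell(w)$. If the two words begin with the same letter $x$, apply the induction hypothesis to $xw$. By (2), this element lies in $D_k$ when $w$ does.

Otherwise, they begin with distinct letters $x$ and $y$. By Lemma 4.1, the element $w$ has reduced words $m_r(x,y)\,\mathbf v$ and $m_r(y,x)\,\mathbf v$, with $r=k$ if $w\in D_k$. These differ by one relation. They begin with $x$ and $y$ respectively, so the first case connects them to the given words. ∎

**Theorem 5.2.** *The monoids $M(D_k)$ and $B^{\oplus k}(e,e,n)$ are isomorphic.*

*Proof.* Send $\underline w$ to the class of a reduced word for $w$. This is well defined by Proposition 5.1. It respects the relations of $M(D_k)$, because reduced words for $g$ and $h$ concatenate to a reduced word for $gh$ when the lengths add.

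In the other direction, send $x\in X$ to $\underline x$. If $x_1\cdots x_m$ is a reduced word for $w\in D_k$, then $\underline{x_1}\cdots\underline{x_m}=\underline w$. Both sides of each relation $(R_k)$ are reduced words for the same element of $D_k$, so this map is a homomorphism. The same identity shows that the two maps are mutually inverse. ∎

### 5.2. A lifting property

**Definition 5.3.** A group $G$ has the *lifting property* if, for every group $E$ and every infinite cyclic central subgroup $Z$ of $E$, each homomorphism $G\to E/Z$ lifts to a homomorphism $G\to E$.

This property is invariant under isomorphism. It is a concrete form of the condition $H^2(G,\mathbb Z)=0$, so it detects the same difference as the computation in [14]. We verify it by adjusting lifts of generators, as in Schur's classical method for central extensions. The calculation in the third step is the one by which Corran and Picantin [7, §2] obtain $(s_3t_1t_0)^2=(t_1t_0s_3)^2$, now with central factors retained.

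**Proposition 5.4.** *For $n\ge3$, the group $B^{(1)}(e,e,n)$ has the lifting property.*

*Proof.* Let $\rho:B^{(1)}(e,e,n)\to E/Z$ be a homomorphism. For each $x\in X$, choose a lift $\hat x\in E$ of $\rho(x)$. We arrange that these lifts satisfy the three kinds of relations in $(R_1)$.

*Step 1: adjacent generators.* If $\hat x\hat y\hat x=z\,\hat y\hat x\hat y$ with $z\in Z$, replacing $\hat y$ by $z\hat y$ removes the factor $z$. The adjacent pairs form a tree. Working outwards from $s_3$, we can therefore make all these relations hold.

*Step 2: the relations $xy=yx$.* The commutator $[\hat x,\hat y]$ lies in $Z$ and does not depend on the lifts. The generators on the path from $x$ to $y$ in the tree satisfy the relations of an ordinary braid group. Conjugation by their half twist reverses this path [11], so it exchanges $x$ and $y$. Conjugating in $E$ by a lift of the image of the half twist, we get $[\hat x,\hat y]=[\hat y,\hat x]$. Since $Z$ is torsion-free, $[\hat x,\hat y]=1$.

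*Step 3: the relations among the $t_p$.* We drop the hats, and put $s=s_3$ and $\gamma_p=t_pt_{p-1}$ in $E$. All the $\gamma_p$ are congruent modulo $Z$. Hence the element
$$\nu=(s\gamma_{p+1}s\gamma_p)\,(\gamma_{p+1}s\gamma_ps)^{-1}$$
does not depend on $p$. The relations of Step 1 give
$$\begin{aligned}
s\gamma_{p+1}s\gamma_p&=s\,t_{p+1}(t_p\,s\,t_p)\,t_{p-1}=(s\,t_{p+1}s)\,t_p\,s\,t_{p-1}=t_{p+1}\,s\,\gamma_{p+1}\,s\,t_{p-1},\\
\gamma_{p+1}s\gamma_ps&=t_{p+1}(t_p\,s\,t_p)\,t_{p-1}s=t_{p+1}\,s\,t_p\,(s\,t_{p-1}s)=t_{p+1}\,s\,\gamma_p\,s\,t_{p-1}.
\end{aligned}$$
So $\nu=\gamma_{p+1}\gamma_p^{-1}\in Z$ for every $p\in\mathbb Z/e\mathbb Z$. The product over all $p$ gives $\nu^e=1$. Therefore $\nu=1$, and the $\gamma_p$ are all equal. ∎

**Proposition 5.5.** *If $n\ge3$ and $d=\gcd(k,e)>1$, then $B^{(k)}(e,e,n)$ does not have the lifting property.*

*Proof.* Write the points of $\mathbb Z^{n+1}$ as $(v_0,\dots,v_n)$. Let $E$ be the group generated by the following affine bijections, each of which fixes the coordinates not shown:
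$$\sigma_j:(v_{j-1},v_j)\mapsto(v_j,\,v_{j-1}+1)\quad(2\le j\le n),\qquad u:v_0\mapsto v_0+v_1,\qquad z:v_0\mapsto v_0+1.$$
The element $z$ is central in $E$ and has infinite order.

The $\sigma_j$ are an additive form of the Tong–Yang–Ma representation [19]. They satisfy the ordinary braid relations: they commute when their indices differ by at least $2$, and both $\sigma_j\sigma_{j+1}\sigma_j$ and $\sigma_{j+1}\sigma_j\sigma_{j+1}$ act by
$$(v_{j-1},v_j,v_{j+1})\mapsto(v_{j+1},\,v_j+1,\,v_{j-1}+2).$$

Put $\tau=u\sigma_2u^{-1}$. Since $u$ commutes with $\sigma_3,\dots,\sigma_n$, the sequence $\tau,\sigma_3,\dots,\sigma_n$ also satisfies the braid relations. Now $\sigma_2^2$ is the translation by $(0,1,1,0,\dots,0)$, and the linear map $u$ sends this vector to $(1,1,1,0,\dots,0)$. Thus
$$\tau^2=z\,\sigma_2^2.$$

Consider the assignment
$$s_j\mapsto\sigma_j\quad(j\ge3),\qquad t_p\mapsto\begin{cases}\sigma_2&\text{if }d\mid p,\\ \tau&\text{otherwise.}\end{cases}$$
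It sends each word $t_pt_{p-k}$ to $\sigma_2^2$ or $\tau^2$. So it defines a homomorphism $B^{(k)}(e,e,n)\to E/\langle z\rangle$.

A lift to $E$ would multiply the assigned image of each $x\in X$ by some power $z^{b(x)}$. For adjacent $x$ and $y$, the relation $xyx=yxy$ forces $b(x)=b(y)$. As the tree is connected, $b$ is constant. The relation $t_0t_{-k}=t_1t_{1-k}$ then gives $\sigma_2^2=\tau^2$, which is false. ∎

### 5.3. Identifying $B(e,e,n)$

**Theorem 5.6.** *We have $B^{(k)}(e,e,n)\cong B(e,e,n)$ if and only if $\gcd(k,e)=1$.*

*Proof.* By Theorem 1.2, we may replace $B(e,e,n)$ with $B^{(1)}(e,e,n)$. Put $d=\gcd(k,e)$. If $d=1$, the relabelling $t_p\mapsto t_{kp}$ turns $(R_1)$ into $(R_k)$. If $d>1$ and $n\ge3$, Propositions 5.4 and 5.5 distinguish the two groups.

For $n=2$, we compare abelianizations. That of $B^{(k)}(e,e,2)$ is generated by the $t_p$ and an element $\gamma$, subject to $t_p+t_{p-k}=\gamma$ for all $p$. The translation $p\mapsto p-k$ has $d$ cycles, each of length $e/d$. Along the $i$-th cycle, the generators alternate between some $y_i$ and $\gamma-y_i$. Closing the cycle imposes nothing if $e/d$ is even, and imposes $2y_i=\gamma$ if $e/d$ is odd.

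The abelianization is therefore $\mathbb Z^{d+1}$ or $\mathbb Z\times(\mathbb Z/2\mathbb Z)^{d-1}$, respectively. It is free abelian of rank at most $2$ exactly when $d=1$. ∎

Theorems 3.3, 4.2, 5.2 and 5.6 together prove the Main Theorem.

## 6. Bases for the Hecke algebra of $G(e,e,n)$

Proposition 5.1 applies to all of $W$, and this gives bases of the Hecke algebra with little further work.

Assume that $n\ge3$ or that $e$ is odd, so that all reflections of $W$ are conjugate. Let $H$ be the quotient of the group algebra of $B(e,e,n)$ over $\mathbb Z[\alpha]$ by the relations $x^2=\alpha x+1$ for $x\in X$. Neaime proved that the words of Corollary 2.4 form a basis of $H$ ([14, §4.2], [16]). As he does, we use Marin's criterion [12, Proposition 2.3(i)]: if $H$ is spanned by $|W|$ elements, then it is free of rank $|W|$. Such elements then form a basis. For earlier bases of reduced words, in the case of $G(d,1,n)$, see [4].

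**Theorem 6.1.** *Choose any reduced word for each element of $W$. The images of these words form a $\mathbb Z[\alpha]$-basis of $H$.*

*Proof.* Let $H_m$ be the span of the words over $X$ with at most $m$ letters. Since $x^{-1}=x-\alpha$, the union of the $H_m$ is $H$.

The relation $t_pt_{p-1}=t_qt_{q-1}$ can be rewritten as $t_p^{-1}t_q=t_{p-1}t_{q-1}^{-1}$, that is,
$$(t_p-\alpha)\,t_q=t_{p-1}\,(t_{q-1}-\alpha).$$
An equivalent identity appears in [14, §4.2]. It gives $t_pt_q\equiv t_{p-1}t_{q-1}$ modulo $H_1$. Hence all the relations $(R_r)$ hold in $H$ modulo shorter words. By Proposition 5.1, two reduced words for an element of length $m$ are congruent modulo $H_{m-1}$.

Now take a non-reduced word with $m$ letters. Its shortest non-reduced suffix has the form $x\mathbf v$, where $\mathbf v$ is a reduced word for some $v\in W$. By Lemma 2.2, we have $\ell(xv)=\ell(v)-1$, so $v$ has a reduced word that begins with $x$. Modulo $H_{m-1}$, we may substitute that word for $\mathbf v$. The relation $x^2=\alpha x+1$ then shows that the original word lies in $H_{m-1}$.

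By induction on $m$, each $H_m$ is spanned by chosen words. Marin's criterion completes the proof. ∎

## References

[1] E. Bagno, Euler–Mahonian parameters on colored permutation groups, *Sém. Lothar. Combin.* 51 (2004).

[2] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[3] A. Björner, P. H. Edelman and G. M. Ziegler, Hyperplane arrangements with a lattice of regions, *Discrete Comput. Geom.* 5 (1990), 263–288.

[4] K. Bremke and G. Malle, Reduced words and a length function for $G(e,1,n)$, *Indag. Math.* 8 (1997), 453–469.

[5] M. Broué, G. Malle and R. Rouquier, Complex reflection groups, braid groups, Hecke algebras, *J. Reine Angew. Math.* 500 (1998), 127–190.

[6] F. Callegaro and I. Marin, Homology computations for complex braid groups, *J. Eur. Math. Soc.* 16 (2014), 103–164.

[7] R. Corran and M. Picantin, A new Garside structure for the braid groups of type $(e,e,r)$, *J. London Math. Soc.* 84 (2011), 689–711; arXiv:0901.0645.

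[8] P. Dehornoy, F. Digne, E. Godelle, D. Krammer and J. Michel, *Foundations of Garside Theory*, EMS Tracts in Mathematics 22, 2015.

[9] F. Digne, Présentations duales des groupes de tresses de type affine $\widetilde A$, *Comment. Math. Helv.* 81 (2006), 23–47.

[10] F. Digne and J. Michel, Garside and locally Garside categories, arXiv:math/0612652.

[11] F. A. Garside, The braid group and other groups, *Quart. J. Math. Oxford* 20 (1969), 235–254.

[12] I. Marin, Proof of the BMR conjecture for $G_{20}$ and $G_{21}$, arXiv:1701.09017.

[13] H. Matsumoto, Générateurs et relations des groupes de Weyl généralisés, *C. R. Acad. Sci. Paris* 258 (1964), 3419–3422.

[14] G. Neaime, *Interval Structures, Hecke Algebras, and Krammer's Representations for the Complex Braid Groups $B(e,e,n)$*, PhD thesis, Université de Caen Normandie, 2018; arXiv:1812.03714.

[15] G. Neaime, Interval Garside structures for the complex braid groups $B(e,e,n)$, *Trans. Amer. Math. Soc.* 372 (2019), 8815–8848.

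[16] G. Neaime, Geodesic normal forms and Hecke algebras for the complex reflection groups $G(de,e,n)$, arXiv:1810.12053.

[17] G. Neaime, Interval Garside structures related to the affine Artin groups of type $\widetilde A$, arXiv:1909.10905.

[18] M. H. A. Newman, On theories with a combinatorial definition of "equivalence", *Ann. of Math.* 43 (1942), 223–243.

[19] D.-M. Tong, S.-D. Yang and Z.-Q. Ma, A new class of representations of braid groups, *Commun. Theor. Phys.* 26 (1996), 483–486.
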